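\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\ls}{\lesssim}
\newcommand{\pa}{\partial}

\title{\Large\bf A short proof of the zero dissipation limit for the full
compressible Navier--Stokes equations with Riemann data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Huang, Jiang and Wang showed that the solution of the full
compressible Navier--Stokes equations with small Riemann data converges to the
Euler solution as the dissipation vanishes, uniformly away from $t=0$ and $x=0$,
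when the Euler solution consists of two rarefaction waves and a contact
discontinuity. We give a simpler proof, built on one balance law for functions
of the characteristic components of the perturbation. It needs neither the
relative entropy nor energy estimates for derivatives of the velocity and
temperature. It also shows that the perturbation tends to zero in $L^2$,
uniformly in the ratio of heat conductivity to viscosity.

\section{Introduction}

In Lagrangian coordinates, a viscous, heat-conducting, ideal polytropic gas obeys
\begin{equation}\label{NS}
\begin{cases}
v_t-u_x=0,\\
u_t+p_x=\e(u_x/v)_x,\\
(c_v\theta+u^2/2)_t+(pu)_x=\kappa(\theta_x/v)_x+\e(uu_x/v)_x .
\end{cases}
\end{equation}
The unknown $W=(v,u,\theta)$ consists of specific volume, velocity and
temperature. Here $p=R\theta/v$ and $c_v=R/(\gamma-1)$, with $R>0$ and
$\gamma>1$. We prescribe the Riemann data
\begin{equation}\label{data}
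W(0,x)=W_\pm=(v_\pm,u_\pm,\theta_\pm)\quad\text{for }\pm x>0,
\qquad v_\pm,\theta_\pm>0,
\end{equation}
and let the viscosity $\e$ and the heat conductivity $\kappa$ tend to zero.

For conservation laws with artificial viscosity, the inviscid limit was
justified by Goodman--Xin \cite{GX} for non-interacting shocks and by
Bianchini--Bressan \cite{BB} for small BV data. For isentropic gases,
Hoff--Liu \cite{HL} treated shock data and Xin \cite{X} treated rarefaction
waves. For \eqref{NS}, see Jiang--Ni--Sun \cite{JNS} on rarefaction waves,
Ma \cite{M} on contact discontinuities, and Huang--Wang--Yang \cite{HWY} on
their superposition with well-prepared smooth data.

The superposition with the discontinuous data \eqref{data} was treated by
Huang--Jiang--Wang \cite{HJW}. Their proof starts from Hoff's local theory
\cite{H}. It combines a relative entropy estimate, an estimate of $v_x$, four
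further energy estimates for $u_x,\theta_x,u_t,\theta_t$, each with its own
trace terms at $x=0$, and two weighted estimates adapted from
Huang--Li--Matsumura \cite{HLM}.

Our proof rests on Lemma \ref{balance}, a balance law for $f(w_i)$, where $w_i$
is a characteristic component of the perturbation and $f''$ is bounded. The
choice $f(z)=z^2$, together with Kanel's estimate of $v_x$ \cite{K}, gives the
a priori bound. The discontinuity enters only as an exponentially small point
mass. The four higher order estimates are avoided by restarting the local
solution at times when the dissipation is small. Finally, a function $f$ that
vanishes near $0$ gives decay in $L^2$ in a few lines. This settles a further
point. If $\kappa/\e$ varies with $\e$, the large-time limit of the rescaled
problem has to be uniform in $\kappa/\e$. The integrability argument in
\cite{HJW} does not address this, whereas it follows from $L^2$ decay by
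compactness. We quote only the existence of a self-similar diffusion profile and
standard linear parabolic estimates.

Most of the tools have precedents. We use an interaction potential of the kind
introduced by Glimm \cite{Gl} and Bony \cite{B}. The work closest in method is
that of He--Huang--Liu--Xu \cite{HHLX1,HHLX2}, who combine such potentials with
characteristic variables to obtain stability and decay rates for $H^2$
perturbations of rarefaction waves; see also Chen \cite{C} for rates toward a
composite wave. Weights built from the wave profile go back to Goodman \cite{Go}
and, for contact waves, to Huang--Xin--Yang \cite{HXY}. Our Gaussian weight is a
variant of those in \cite{HLM,HJW}. Truncated entropies are a standard device for
scalar equations, though we have not seen them used as in Section 3.3.

As in \cite{HJW}, we assume that for fixed constants $\nu_0,\nu_1$,
\begin{equation}\label{ratio}
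0<\nu_0\le\nu:=\kappa(\e)/\e\le\nu_1 .
\end{equation}
The Euler system, which is \eqref{NS} with $\e=\kappa=0$, has the characteristic
speeds $\lambda_1=-\lambda$, $\lambda_2=0$, $\lambda_3=\lambda$, where
$\lambda=\sqrt{\gamma p/v}$. Across a contact discontinuity, $u$ and $p$ are
constant. Across an $i$-rarefaction wave ($i=1,3$), the entropy
$s=c_v\ln\theta+R\ln v$ is constant, $\lambda_i$ increases from left to right, and
\begin{equation}\label{curve}
du=-\lambda_i\,dv,\qquad d\lambda_i=\frac{\gamma+1}{2v}\,du .
\end{equation}
Suppose that the Riemann solution $W^r(x/t)$ consists of a $1$-rarefaction wave
from $W_-$ to $W_*$, a contact discontinuity from $W_*$ to $W^*$, and a
$3$-rarefaction wave from $W^*$ to $W_+$. Put $\delta=|W_+-W_-|$. Since
$u_-\le u_*=u^*\le u_+$, all these states lie within $O(\delta)$ of $W_+$ when
$\delta$ is small.

By a \emph{solution} on $[0,T]$ we mean a bounded distributional solution with
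$\inf v>0$, $W-W(0)\in C([0,T];L^2)$ and $u_x,\theta_x\in L^2((0,T)\times\R)$.
We write $[\,\cdot\,]$ for the jump at the origin.

\begin{theorem}\label{main}
Given $W_+,\nu_0,\nu_1$, there is $\delta_0>0$ with the following property. If
$W^r$ is as above, $\delta\le\delta_0$ and \eqref{ratio} holds, then
\eqref{NS}--\eqref{data} has a unique global solution $W^\e$. It is smooth for
$t>0$, $x\ne0$, and:
\begin{itemize}
\item The functions $u^\e$, $\theta^\e$, $p^\e-\e u^\e_x/v^\e$ and
$\theta^\e_x/v^\e$ are continuous for $t>0$. With $C,c>0$ independent of $t$ and $\e$,
\begin{equation}\label{jumps}
|[v^\e]|\le C\delta e^{-ct/\e},\qquad
|[\e u_x^\e]|+|[\e\theta_x^\e]|\le C\delta\bigl(1+\sqrt{\e/t}\,\bigr)e^{-ct/\e}.
\end{equation}
\item For every $h>0$ and $0\le\alpha<\frac12$,
\begin{equation}\label{limit}
\lim_{\e\to0}\ \sup_{\Sigma_h}|W^\e-W^r|=0,\qquad
\Sigma_h=\{(t,x):t\ge h,\ |x|\ge h\e^\alpha\sqrt{\e+t}\}.
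\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{HJW} the jump bound is printed as
$|([v^\e],[u^\e_x],[\theta^\e_x])|\le Ce^{-ct/\e}$. The derivatives there need
the factor $\e$. Indeed $\pa_t[v^\e]=[u^\e_x]$, so the printed bound would force
$|v_+-v_-|\le C\e/c$ for all small $\e$. The term $\sqrt{\e/t}$ in \eqref{jumps}
comes from the initial jumps of $u$ and $\theta$. For small $\e$ and
$t\ge C\e|\ln\e|$, the estimate \eqref{jumps} implies the bound as printed.
\end{remark}

\noindent{\bf Notations.} We write $\|\cdot\|$ for the $L^2(\R)$ norm and
$\|\cdot\|_r$ for the $L^r(\R)$ norm. From now on, space derivatives are taken
on $\R\setminus\{0\}$ unless they are said to be distributional. Sobolev's
inequality on each half-line gives
\begin{equation}\label{sob}
\|z\|_\infty^2\le2\|z\|\,\|z_y\| .
\end{equation}
The notation $A\ls B$ means $A\le CB$. Unless stated otherwise, $C,c>0$ depend
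only on $R,\gamma,W_+,\nu_0,\nu_1$. We put $c_p=\gamma c_v$ and
$\lambda_+=\lambda(W_+)$.

\section{Approximate profiles}

In the variables $\tau=t/\e$, $y=x/\e$, the data and $W^r$ are unchanged, and
\eqref{NS} is equivalent to the distributional system
\begin{equation}\label{NS1}
v_\tau=u_y,\qquad u_\tau=\sigma_y,\qquad c_v\theta_\tau=\nu q_y+\sigma u_y,
\qquad\text{where}\quad\sigma=\frac{u_y}v-p,\quad q=\frac{\theta_y}v .
\end{equation}
We recall the usual smooth version $\bar W_i$ of each wave, and attach to it a
density $\rho_i\ge0$ and a speed $\omega_i$ such that
\begin{equation}\label{rho}
\pa_\tau\rho_i+\pa_y(\omega_i\rho_i)=0,\qquad
\|\rho_i\|_1+\|\rho_i\|_\infty\ls\delta,\qquad
|\pa_\tau\bar W_i|+|\pa_y\bar W_i|+|\pa_y^2\bar W_i|\ls\rho_i .
\end{equation}
By the \emph{residual} of a profile we mean the error left when it is substituted
in \eqref{NS1}.

\subsection{Viscous contact wave}

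The equation $(\ln\hat\Theta)''=-\xi\hat\Theta'/2$ has a positive solution with
$\hat\Theta(-\infty)=\theta_*$ and $\hat\Theta(+\infty)=\theta^*$; see
\cite{DP,HMX}. Since $(\ln\hat\Theta)'$ is a constant multiple of
$\exp(-\frac12\int_0^\xi z\hat\Theta(z)\,dz)$, this solution is monotone and its
first three derivatives are $O(\delta e^{-c\xi^2})$. Following \cite{HMX}, let
$\bar W_2=(V_2,U_2,\Theta_2)$, where
\[
\Theta_2=\hat\Theta\Bigl(\frac y{\sqrt{a(1+\tau)}}\Bigr),\quad
a=\frac{\nu p_*}{Rc_p},\qquad V_2=\frac{R\Theta_2}{p_*},\qquad
U_2=u_*+\frac\nu{c_p}(\ln\Theta_2)_y .
\]
For a small fixed $\beta>0$, put
\[
\Gamma=\frac1{1+\tau}\,e^{-\beta y^2/(1+\tau)},\qquad
\rho_2=\delta\sqrt{1+\tau}\;\Gamma,\qquad \omega_2=\frac y{2(1+\tau)} .
\]
Then \eqref{rho} holds for $i=2$, and $|\pa_yU_2|\ls\delta\Gamma$. The residual of
$\bar W_2$ is
\[
\bigl(0,\ \pa_\tau U_2-(\pa_yU_2/V_2)_y,\ -(\pa_yU_2)^2/V_2\bigr)
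=O\bigl(\rho_2/(1+\tau)\bigr).
\]

\subsection{Approximate rarefaction waves}

Let $i\in\{1,3\}$, and let $\omega_l\le\omega_r$ be the values of $\lambda_i$ at
the ends of the $i$-wave. As in \cite{MN}, let $\omega_i$ solve
$\omega_\tau+\omega\omega_y=0$ with data
$\omega^0=\frac12(\omega_r+\omega_l)+\frac12(\omega_r-\omega_l)\tanh y$. Let
$\bar W_i$ be the state on the rarefaction curve with
$\lambda_i(\bar W_i)=\omega_i$, and put $\rho_i=\pa_y\omega_i$. Then $\bar W_i$
solves the Euler system, so its residual is $O(|\pa_y\rho_i|+\rho_i^2)$. On the
characteristic $y=\xi+\tau\omega^0(\xi)$,
\[
\omega_i=\omega^0(\xi),\qquad
\rho_i=\frac{\omega^0_\xi}{1+\tau\omega^0_\xi}\ls\min\{\delta,(1+\tau)^{-1}\},\qquad
|\pa_y\rho_i|=\frac{|\omega^0_{\xi\xi}|}{(1+\tau\omega^0_\xi)^3}\le2\rho_i .
\]
This gives \eqref{rho}. Since $\rho_i$ first increases and then decreases in $y$,
we also have $\|\pa_y\rho_i\|_1=2\|\rho_i\|_\infty$. Finally, $\bar W_i$ differs
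from the centered rarefaction wave by at most
$C\min\{|\xi|/\tau,e^{-2|\xi|}\}\ls\tau^{-1}\ln(2+\tau)$.

\subsection{Superposition of the three waves}

Set
\[
\bar W=(V,U,\Theta)=\bar W_1+\bar W_2+\bar W_3-W_*-W^*,\qquad
\rho=\rho_1+\rho_2+\rho_3 .
\]
Let $P,S,\Lambda,\Lambda_i$ be the values of $p,s,\lambda,\lambda_i$ at $\bar W$,
and let $k=(\gamma+1)/(2V)$. From the above, $V_\tau=U_y$ and
\begin{gather}
|U_y|\ls\rho_1+\rho_3+\delta\Gamma,\qquad
(\omega_j-\Lambda_j)^2\rho_j\ls\delta^2\rho_j+\delta(1+\tau)^{-3/2}
\quad(j=1,2,3),\label{speeds}\\
|\bar W-W^r|\ls\tau^{-1}\ln(2+\tau)+\delta e^{-\beta y^2/(1+\tau)}.\label{close}
\end{gather}

\begin{lemma}
The residual $Q$ of $\bar W$ satisfies
\begin{equation}\label{Q}
\|Q\|_1+\|Q\|_\infty\ls\min\{\delta,(1+\tau)^{-1}\}.
\end{equation}
For $i=1,3$,
\begin{equation}\label{simple}
|\pa_y\Lambda_i-\rho_i|+|kU_y-\rho_i|+|(\pa_\tau+\Lambda_i\pa_y)\Lambda_i|
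\ls\rho-\rho_i+\delta\rho_i .
\end{equation}
\end{lemma}

\begin{proof}
Each of the three individual residuals satisfies \eqref{Q}. By \eqref{rho}, $Q$
differs from their sum by
$O(\sum_i\rho_i|\bar W-\bar W_i|+\sum_{i\ne j}\rho_i\rho_j)$. The lines
$y=\pm\lambda_+\tau/2$ cut the half-plane into three sectors, one for each wave.
In the $i$-th sector, $\bar W-\bar W_i$ and $\rho_j$ ($j\ne i$) are
$O(\delta e^{-c(\tau+|y|)})$. This proves \eqref{Q}.

If $\bar W$ is replaced by $\bar W_i$, the left side of \eqref{simple} vanishes,
by \eqref{curve} and the Burgers equation. Returning to $\bar W$ changes the
coefficients by $O(\delta)$ and the first derivatives by $O(\rho-\rho_i)$.
\end{proof}

\section{Proof of the main result}

\subsection{Reformulation of the problem}

Write $(\phi,\psi,\zeta)=W-\bar W$ and $\pi=p-P$. Our unknowns are the
characteristic components
\[
w_1=\pi-\Lambda\psi,\qquad w_2=s-S,\qquad w_3=\pi+\Lambda\psi .
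\]
Near $W_+$, the vector $w=(w_1,w_2,w_3)$ is comparable in size to $W-\bar W$, and
\begin{equation}\label{d}
|(W-\bar W)_y|\ls d:=|w_y|+\rho|w|\ls|(W-\bar W)_y|+\rho|w| .
\end{equation}

\begin{proposition}\label{global}
For small $\delta$ and all $\nu\in[\nu_0,\nu_1]$, the problem \eqref{NS1},
\eqref{data} has a unique global solution. For $\tau>0$ it is smooth off $y=0$,
the functions $u,\theta,\sigma,q$ are continuous, and
\[
\|(\sigma,q)\|_\infty\ls1+\tau^{-1/2},\qquad |[v]|\ls\delta e^{-c\tau},\qquad
\lim_{\tau\to\infty}\ \sup_{\nu_0\le\nu\le\nu_1}\bigl(\|w\|+\|w\|_\infty\bigr)=0 .
\]
\end{proposition}

This implies Theorem \ref{main}. Indeed, $[u_y]=\sigma[v]$ and $[\theta_y]=q[v]$
give \eqref{jumps}. On $\Sigma_h$ we have $\tau\ge h/\e$ and
$y^2/(1+\tau)\ge h^2\e^{2\alpha-1}$. Both bounds tend to infinity, so
\eqref{limit} follows from \eqref{close} and the decay of $w$.

Proposition \ref{global} comes from a local theorem and an a priori estimate. The
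local theorem plays the role that Hoff's result \cite{H} plays in \cite{HJW}; we
prove the form we need in Section 3.4. Put
$\langle W_0\rangle=\|W_0-W_+\|_\infty+\|\pa_yW_0\|$. This quantity allows a jump
at $y=0$.

\begin{proposition}[Local existence]\label{local}
{\rm(a)} There is $\tau_0>0$ such that, whenever $\langle W_0\rangle$ is small
enough, \eqref{NS1} has a solution on $[0,3\tau_0]$ with data $W_0$. For
$\tau>0$, the functions $u,\theta,\sigma,q$ are continuous and
\[
\|W-W_+\|_\infty+\|W-W_0\|+\tau^{\frac14}\|W_y\|
+\tau^{\frac12}\|(u_y,\theta_y)\|_\infty+\tau^{\frac34}\|(\sigma_y,q_y)\|
\ls\langle W_0\rangle .
\]
{\rm(b)} Let $W,W'$ be solutions on $[0,T]$ with the same data and with
parameters $\nu,\nu'$. If
$\|(u_y,\theta_y)\|_\infty+\|\theta_y\|^2\le M\tau^{-1/2}$, then
$\|W'-W\|\le C'|\nu'-\nu|$ on $[0,T]$. Here $C'$ may also depend on $T$, $M$ and
the bounds for $W,W',1/v,1/v'$.
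\end{proposition}

Call a solution \emph{regular} if it is obtained by finitely many applications of
(a). For a small constant $\eta>0$, define
\begin{gather*}
G_0=\int\bigl(|w_y|^2+\rho_1w_1^2+\rho_3w_3^2\bigr)\,dy,\qquad
G=G_0+\int\Gamma w_2^2\,dy+\frac1\eta\sum_{i\ne j}\int(w_j^2+\rho_j)\,w_i^2\,dy,\\
\E=\min\{\delta,(1+\tau)^{-4/3}\},\qquad\text{so that}\quad
\int_T^\infty\E\,d\tau\ls\min\{\delta^{1/4},T^{-1/3}\}.
\end{gather*}

\begin{proposition}[A priori estimate]\label{apriori}
There is $\eta>0$ such that, if a regular solution of \eqref{NS1}, \eqref{data}
satisfies
\begin{equation}\label{small}
\delta+\|w\|+\|w\|_\infty+\|(u_y,\theta_y)\|_\infty\le\eta\qquad\text{on }[\tau_0,T],
\end{equation}
then for $\tau_0\le\tau_1\le\tau_2\le T$,
\begin{equation}\label{energy}
\|w(\tau_2)\|^2+\int_{\tau_1}^{\tau_2}G\,d\tau
\ls\|w(\tau_1)\|^2+\|w_y(\tau_1)\|^2+\int_{\tau_1}^\infty\E\,d\tau .
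\end{equation}
\end{proposition}

\subsection{Energy estimates}

In this subsection we assume \eqref{small}, and constants do not depend on $\eta$.

The jump is controlled as in \cite{H}. Since $v_\tau=\sigma v+R\theta$ with
$\sigma$ and $\theta$ continuous, we have $[v]_\tau=\sigma(\tau,0)[v]$. Now
$|\sigma|\ls\tau^{-1/2}$ for $\tau\le\tau_0$, and $\sigma\le-c$ afterwards. Hence
\begin{equation}\label{jump}
|[v]|\ls\delta e^{-c\tau}\ \text{ on }[0,T],\qquad
|[v]|+|[u_y]|+|[\theta_y]|\ls\E\ \text{ on }[\tau_0,T].
\end{equation}

Next we list the error terms that will occur. Put $N=\eta^{1/2}G+\E$, and call a
function or measure on $\R$ \emph{negligible} if its total mass is $\ls N$. Since
$\delta\Gamma\le\rho_2$ and $\rho_2^2\le\delta^2\Gamma$, the definition of $G$ gives
\begin{equation}\label{basic}
\int(\rho_1+\rho_3)|w|^2\ls G,\qquad
\int(\rho^2+\delta\Gamma)|w|^2\ls\eta G,\qquad \|d\|^2\ls G_0+\eta G .
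\end{equation}
By \eqref{sob} and \eqref{Q},
\[
\int|w||Q|\le\|w\|_\infty^4+\|Q\|_1^{4/3}\ls\eta^2G+\E,\qquad
\int|w|^3d\le2\|w\|^2\|w_y\|\,\|d\|\ls\eta^2G .
\]
These bounds and the Cauchy--Schwarz inequality show that the following are
negligible:
\begin{align}
&|w|\,(d^2+\rho d+|Q|),\qquad |w|^3d,\qquad
(\delta\Gamma+\eta\rho_1+\eta\rho_3)|w|^2;\label{n1}\\
&|w_iw_j|\,(d+\rho_1+\rho_3),\qquad\rho_jw_i^2\qquad(i\ne j);\label{n2}\\
&(\rho-\rho_i+\eta\rho_i)\,|w_i|\,(|w_1|+|w_3|)\qquad(i=1,3).\label{n3}
\end{align}
Here \eqref{n3} follows from \eqref{n1}, \eqref{n2} and
$2|w_1w_3|\le w_1^2+w_3^2$.

Define the viscous fluxes
\[
J_u=\frac{u_y}v-\frac{U_y}V,\qquad
J_p=(\gamma-1)\nu\Bigl(\frac{\theta_y}{v^2}-\frac{\Theta_y}{V^2}\Bigr),\qquad
J_2=\nu\Bigl(\frac{\theta_y}{v\theta}-\frac{\Theta_y}{V\Theta}\Bigr),
\]
and $J_i=J_p+\Lambda_iJ_u$ for $i=1,3$. All of them are $O(d)$.

\begin{lemma}\label{balance}
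Let $f\in C^2(\R)$ satisfy $f(0)=f'(0)=0$ and $|f''|\le2$. For $i=1,2,3$, in the
sense of distributions on the whole line,
\begin{equation}\label{law}
\pa_\tau f(w_i)+\pa_yF_i+f''(w_i)J_i\,\pa_yw_i
+\mathbf 1_{i\ne2}\,\rho_i\bigl(w_if'(w_i)-f(w_i)\bigr)=n_i ,
\end{equation}
where $n_i$ is negligible, uniformly in $f$, and
\[
F_i=\Lambda_if(w_i)-f'(w_i)J_i+K_i,\qquad|K_i|\ls\eta w_i^2,\qquad K_2=0 .
\]
In particular, $\pa_\tau f(w_i)+\pa_yF_i$ has total mass $\ls G_0+N$.
\end{lemma}

\begin{proof}
We first work in $y\ne0$, and write $X\equiv Y$ if $w_i(X-Y)$ is negligible. By
\eqref{NS1},
\[
p_\tau+\lambda^2u_y=\frac{\gamma-1}v\Bigl(\nu q_y+\frac{u_y^2}v\Bigr),\qquad
s_\tau=\frac1\theta\Bigl(\nu q_y+\frac{u_y^2}v\Bigr).
\]
The right sides equal $(\gamma-1)\nu(q/v)_y$ and $\nu(q/\theta)_y$, up to
quadratic forms in $W_y$ whose coefficients are smooth in $W$. Subtract the
equations for $\bar W$. The quadratic forms and the residual leave
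$O(d^2+\rho d+|Q|)$, so by \eqref{n1},
\begin{equation}\label{pert}
\pi_\tau+\Lambda^2\psi_y+(\lambda^2-\Lambda^2)u_y\equiv\pa_yJ_p,\qquad
\psi_\tau+\pi_y=\pa_yJ_u+O(|Q|),\qquad \pa_\tau w_2\equiv\pa_yJ_2 .
\end{equation}
Since $|f'(z)|\le2|z|$, multiplying the last relation by $f'(w_2)$ gives
\eqref{law} for $i=2$ off $y=0$.

Now let $\{i,l\}=\{1,3\}$, so that $w_i=\pi+\Lambda_i\psi$,
$\pi=(w_i+w_l)/2$ and $\psi=(w_i-w_l)/(2\Lambda_i)$. At fixed entropy,
$\pa(\lambda^2)/\pa p=(\gamma+1)/v$. Hence
\[
\lambda^2-\Lambda^2=kw_i+O(|w_l|+|w_2|+|w|^2).
\]
Also $|u_y|\ls d+\rho_1+\rho_3+\delta\Gamma$ by \eqref{speeds}. Using first
\eqref{n1}, \eqref{n2} and then \eqref{simple}, \eqref{n3}, we get
\[
(\lambda^2-\Lambda^2)u_y\equiv kw_i(U_y+\psi_y)
\equiv\rho_iw_i+b\,w_i(w_i-w_l)_y,\qquad b=k/(2\Lambda_i).
\]
Add $\Lambda_i$ times the second relation in \eqref{pert} to the first. The
commutators $\psi(\pa_\tau+\Lambda_i\pa_y)\Lambda_i$ and $J_u\pa_y\Lambda_i$ are
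$\equiv0$, by \eqref{simple}, \eqref{n3} and \eqref{n1}. Therefore
\[
\pa_\tau w_i+\Lambda_i\pa_yw_i+\rho_iw_i+b\,w_i(w_i-w_l)_y\equiv\pa_yJ_i .
\]
Multiply by $f'(w_i)$, and put
\[
K_i=b\Bigl(\int_0^{w_i}zf'(z)\,dz-w_lw_if'(w_i)\Bigr).
\]
Then $b\,w_if'(w_i)(w_i-w_l)_y-\pa_yK_i=O(|w_iw_l|d+\eta\rho w_i^2)$ is
negligible, and so is $(\pa_y\Lambda_i-\rho_i)f(w_i)$. This gives \eqref{law}
off $y=0$.

On the whole line, $\pa_yF_i$ also contains the point mass $[F_i]$. It is
negligible by \eqref{jump}, because $F_i$ is a Lipschitz function of
$(W,u_y,\theta_y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
We use Lemma \ref{balance} with $f(z)=z^2$.

\smallskip\noindent\emph{Step 1. Constant weights.}
Let $\mu_1=\mu_3=1/(2\lambda_+^2)$ and $\mu_2=\theta_+/c_p$. Freezing all
coefficients at $W_+$, we find, up to a negligible error $O(\eta d^2+\rho|w|d)$,
\[
\sum_i\mu_iJ_i\pa_yw_i\approx\frac{\psi_y^2}{v_+}
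+\frac{\nu\zeta_y}{c_pv_+}\Bigl(\frac{R\pi_y}{p_+}+\pa_yw_2\Bigr)
\approx\frac{\psi_y^2}{v_+}+\frac{\nu\zeta_y^2}{v_+\theta_+}.
\]
The last step uses $c_p\ln\theta=R\ln p+s+{\rm const}$. So \eqref{law} gives
\begin{equation}\label{s1}
\frac d{d\tau}\sum_i\mu_i\|w_i\|^2
+c\int(\psi_y^2+\zeta_y^2+\rho_1w_1^2+\rho_3w_3^2)\ls N .
\end{equation}

\smallskip\noindent\emph{Step 2. Kanel's estimate.}
Let $\chi=(\ln(v/V))_y=\phi_y/v+O(\rho|w|)$. Then
$\chi_\tau=\pa_yJ_u=\psi_\tau+\pi_y+O(|Q|)$, so off $y=0$,
\[
(\tfrac12\chi^2-\psi\chi)_\tau+(\psi J_u)_y=\chi\pi_y+\psi_yJ_u+O(|\chi||Q|).
\]
Here $\pi_y=-p\chi+O(|\zeta_y|+\rho|w|)$ and $J_u=O(|\psi_y|+\rho|w|)$. Since
$\|Q\|^2+|[\psi J_u]|\ls\E$,
\[
\frac d{d\tau}\int(\tfrac12\chi^2-\psi\chi)+c\|\chi\|^2\ls\|(\psi_y,\zeta_y)\|^2+N .
\]
Add a small fixed multiple of this to \eqref{s1}, and use \eqref{d} and
\eqref{basic}. We obtain a functional $L_0$, comparable to
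$\|w\|^2+\|\chi\|^2$, with
\begin{equation}\label{s2}
L_0'+cG_0\ls N .
\end{equation}

\smallskip\noindent\emph{Step 3. A Gaussian weight.}
Let $A=1-e^{-\beta y^2/(1+\tau)}$. Then $2A_\tau=(y\Gamma)_y-\Gamma$,
$A_y=2\beta y\Gamma$ and $|y\Gamma|\ls\Gamma^{1/2}$. Test \eqref{law} for $i=2$
against $A$, and integrate by parts, noting that $y\Gamma$ vanishes at $y=0$:
\[
\frac d{d\tau}\int Aw_2^2+\frac12\int\Gamma w_2^2
=-\int y\Gamma\,w_2\,(\pa_yw_2+4\beta J_2)+O(G_0+N).
\]
By Young's inequality,
\begin{equation}\label{s3}
\frac d{d\tau}\int Aw_2^2+\frac14\int\Gamma w_2^2\ls G_0+N .
\end{equation}

\smallskip\noindent\emph{Step 4. Interaction weights.}
Let $m_j=w_j^2+\rho_j$ and $H_j=F_j+\omega_j\rho_j$. By \eqref{rho} and Lemma
\ref{balance}, $\pa_\tau m_j+\pa_yH_j$ has total mass $\ls G_0+N$. Put
\[
A_{ij}=\int_y^\infty m_j\quad(j<i),\qquad A_{ij}=\int_{-\infty}^ym_j\quad(j>i).
\]
With $\pm$ the sign of $i-j$, we have $0\le A_{ij}\ls\eta$,
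$\pa_yA_{ij}=\mp m_j$ and $\pa_\tau A_{ij}=\pm H_j+O(G_0+N)$. Testing \eqref{law}
against $A_{ij}$ gives
\[
\frac d{d\tau}\int A_{ij}w_i^2=\int\pm(H_jw_i^2-m_jF_i)+O\bigl(\eta(G_0+N)\bigr).
\]
The integrand on the right is
\[
-|\Lambda_i-\Lambda_j|\,m_jw_i^2
+O\bigl(\eta m_jw_i^2+|w_j|w_i^2d+m_j|w_i|d+|\omega_j-\Lambda_j|\rho_jw_i^2\bigr).
\]
Since $|\Lambda_i-\Lambda_j|\ge c$, Young's inequality and \eqref{speeds} bound it
by $-cm_jw_i^2+C\eta d^2+C\E w_i^2$. Thus
\begin{equation}\label{s4}
\frac d{d\tau}\int\frac{A_{ij}}\eta\,w_i^2+\frac c\eta\int m_jw_i^2\ls G_0+N .
\end{equation}

Add small fixed multiples of \eqref{s3} and \eqref{s4} to \eqref{s2}. The weights
$A$ and $A_{ij}/\eta$ are nonnegative and bounded, so the resulting functional
$L$ is still comparable to $\|w\|^2+\|\chi\|^2$, and
\[
L'+cG\le C(\eta^{1/2}G+\E).
\]
Fix $\eta$ so small that $C\eta^{1/2}\le c/2$, and integrate in time. Since
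$\|\chi\|\ls\|w\|+\|w_y\|$, this proves \eqref{energy}.
\end{proof}

\subsection{Global existence and large-time behavior}

\begin{proof}[Proof of Proposition \ref{global}]
\emph{Existence.} For small $\delta$, Proposition \ref{local}(a) gives a solution
on $[0,3\tau_0]$, with $\|w\|+\|w_y\|\ls\delta$ and \eqref{small} on
$[\tau_0,3\tau_0]$. Suppose that a regular solution satisfies \eqref{small} up to
some $T\ge3\tau_0$. By \eqref{energy},
\begin{equation}\label{bound}
\sup_{[\tau_0,T]}\|w\|^2+\int_{\tau_0}^TG\,d\tau\ls\delta^{1/4}.
\end{equation}
Choose $T'\in[T-2\tau_0,T-\tau_0]$ with $G(T')\ls\delta^{1/4}$. Then
$\langle W(T')\rangle\ls\delta^{1/8}$, and we restart Proposition
\ref{local}(a) at $T'$. By part (b), the new solution agrees with the old one up
to time $T$. On $[T,T+\tau_0]\subset[T'+\tau_0,T'+3\tau_0]$ it satisfies
\begin{equation}\label{bound2}
\|w\|+\|w_y\|+\|w\|_\infty+\|(u_y,\theta_y)\|_\infty\ls\delta^{1/8},
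\end{equation}
with a constant independent of $T$. For small $\delta$ this extends \eqref{small}
to $T+\tau_0$. By induction the solution is global, and \eqref{jump},
\eqref{bound} and \eqref{bound2} hold for all $\tau\ge\tau_0$. Uniqueness follows
from Proposition \ref{local}(b). Smoothness off $y=0$ is checked in Remark
\ref{smooth}.

\smallskip\noindent\emph{Decay for fixed $\nu$.}
By \eqref{bound} and \eqref{sob}, there are times $T_n\to\infty$ with
$\|w(T_n)\|_\infty\to0$. Take $f$ as in Lemma \ref{balance} and vanishing near
$0$. Then $f(w_i(T_n))$ is identically zero for large $n$. Integrating \eqref{law}
over $[T,T_n]\times\R$ gives
\[
\int f(w_i(T,y))\,dy\ls\int_T^\infty(G+\E)\,d\tau ,
\]
with a constant independent of $f$. Such functions $f$ approximate $z^2$
pointwise, and $|f(z)|\le z^2$. Hence
\begin{equation}\label{decay}
\|w(T)\|^2\ls\int_T^\infty(G+\E)\,d\tau\longrightarrow0\qquad\text{as }T\to\infty .
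\end{equation}

\smallskip\noindent\emph{Uniformity in $\nu$.}
For $T\ge1$, apply \eqref{energy} from a time $\tau_1\in[T,2T]$ with
$G(\tau_1)\ls1/T$. This gives
\[
\sup_{\tau\ge2T}\|w(\tau)\|^2\ls\max_{[T,2T]}\|w\|^2+T^{-1/3}.
\]
For fixed $T$, the right side is continuous in $\nu$, by Proposition
\ref{local}(b) and the formula for $\bar W_2$. For fixed $\nu$, it tends to $0$
as $T\to\infty$, by \eqref{decay}. So, given any tolerance, each $\nu$ has a
neighborhood on which the right side is below that tolerance for a single $T$.
Finitely many of these neighborhoods cover $[\nu_0,\nu_1]$. Hence $\|w\|\to0$
uniformly in $\nu$. By \eqref{sob} and \eqref{bound2}, the same holds for
$\|w\|_\infty$.
\end{proof}

\subsection{Local existence}

\begin{proof}[Proof of Proposition \ref{local}]
(a) We use a contraction in time-weighted H\"older norms, as in
Chen--Ha--Hu--Nguyen \cite{CHHN}. Let $T_0=3\tau_0\le1$,
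$|z|_\tau=\|z\|_\infty+\tau^{-1/4}\|z\|$, and
\[
\|z\|_{X_\ell}=\sup_{0<\tau\le T_0}\tau^\ell\Bigl(|z(\tau)|_\tau
+\sup_{\tau/2\le\tau'<\tau}\frac{|z(\tau)-z(\tau')|_\tau}{(1-\tau'/\tau)^{3/4}}\Bigr).
\]
Directly from the definition,
\begin{equation}\label{X}
\|z\tilde z\|_{X_{\ell+m}}\ls\|z\|_{X_\ell}\|\tilde z\|_{X_m},\qquad
\|z\|_{X_{\ell+1/2}}\le T_0^{1/2}\|z\|_{X_\ell},\qquad
\Bigl\|\int_0^\tau z\Bigr\|_{X_0}\ls T_0^{1/2}\|z\|_{X_{1/2}} .
\end{equation}
Let $z$ be the Duhamel solution of $z_\tau-\mu z_{yy}=\Phi_y+\Psi$, with
distributional derivatives, $c\le\mu\le C$, and data $z_0=u_0$ or $\theta_0$. We
claim that
\begin{equation}\label{linear}
\|z-z_0\|_{X_0}+\|z_y\|_{X_{1/2}}+\sup_\tau\tau|z_\tau|_\tau
\ls\langle W_0\rangle+\|\Phi\|_{X_{1/2}}+\|\Psi\|_{X_1},
\end{equation}
and that the term $\langle W_0\rangle$ can be dropped for zero data.

The contribution of $z_0$ is estimated by differentiating the heat kernel,
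because the distributional derivative of $z_0$ is an $L^2$ function plus a point
mass. For the sources, parabolic scaling reduces the estimate at any given time to
the estimate at $\tau=1$. By a cutoff in time, split each source into parts
supported in $[0,\frac14]$ and in $[\frac18,1]$. For the first part and
$\tau\in[\frac12,1]$ the kernel is smooth, and the bounds
$\|\Phi\|\le\tau^{-1/4}\|\Phi\|_{X_{1/2}}$ and $\|\Psi\|\le\tau^{-3/4}\|\Psi\|_{X_1}$
are integrable. For the second part we use maximal H\"older regularity
\cite[Theorem 4.3.1]{L}, with $r=2$ and $r=\infty$:
\begin{quote}
If $g\in C^{3/4}([0,1];L^r)$ and $g(0)=0$, then the solution of
$Z_\tau-\mu Z_{yy}=g$, $Z(0)=0$, lies in $C^{3/4}([0,1];W^{2,r})$, and $Z_\tau$ is
bounded in $B^{3/2}_{r,\infty}\subset W^{1,r}$. Both norms are controlled by that
of $g$.
\end{quote}
Taking $z=Z$ for $\Psi$ and $z=Z_y$ for $\Phi$ proves \eqref{linear}.

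Consider the ball
$\|(u-u_0,\theta-\theta_0)\|_{X_0}+\|(u_y,\theta_y)\|_{X_{1/2}}\le r_0$, where the
derivatives are distributional and $r_0\ge\langle W_0\rangle$ is small. Put
$v=v_0+\int_0^\tau u_y$, $p_0=p(W_0)$ and $\tilde p_0=e^{\pa_y^2}p_0$. Map
$(u,\theta)$ to the solution $(\tilde u,\tilde\theta)$, with data
$(u_0,\theta_0)$, of
\begin{align*}
\tilde u_\tau-\frac{\tilde u_{yy}}{v_+}
&=\Bigl(\Bigl(\frac1v-\frac1{v_+}\Bigr)u_y-(p-p_0)-(p_0-\tilde p_0)\Bigr)_y-\pa_y\tilde p_0,\\
c_v\tilde\theta_\tau-\frac{\nu\tilde\theta_{yy}}{v_+}
&=\nu\Bigl(\Bigl(\frac1v-\frac1{v_+}\Bigr)\theta_y\Bigr)_y+\frac{u_y^2}v-pu_y .
\end{align*}
The fixed functions $p_0-\tilde p_0$ and $\pa_y\tilde p_0$ are
$O(\langle W_0\rangle)$ in $L^2\cap L^\infty$, hence in $X_{1/2}$ and $X_1$. The
differences $1/v-1/v_0$ and $p-p_0$ are Lipschitz functions of $W-W_0$ in $X_0$.
By \eqref{X} and \eqref{linear}, the map has Lipschitz constant
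$C(r_0+T_0^{1/2})$, and its values have norm at most
$C\langle W_0\rangle+C(r_0+T_0^{1/2})r_0$. It is therefore a contraction of the
ball when $r_0=2C\langle W_0\rangle$ and $T_0$ are small.

At the fixed point, \eqref{linear} also bounds the distributional derivatives
$\sigma_y=u_\tau$ and $\nu q_y=c_v\theta_\tau-\sigma u_y$ in $L^2$. Thus
$u,\theta,\sigma,q$ are continuous for $\tau>0$. It remains to bound $v_y$.
Solving $v_\tau=\sigma v+R\theta$ as in \cite{KS}, we get
\begin{equation}\label{v}
v=e^B\Bigl(v_0+R\int_0^\tau e^{-B}\theta\Bigr),\qquad
B=\int_0^\tau\sigma,\qquad B_y=u-u_0 .
\end{equation}
Hence $\|v_y\|\ls\langle W_0\rangle$.

\smallskip
(b) Here constants may depend on the same quantities as $C'$. Let a dot denote the
difference between primed and unprimed quantities. Then
\[
v'\dot\sigma=\dot u_y-R\dot\theta-\sigma\dot v,\qquad
v'\dot q=\dot\theta_y-q\dot v,\qquad
\sigma'u_y'-\sigma u_y=\dot\sigma\dot u_y+\sigma\dot u_y+u_y\dot\sigma .
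\]
Put $Z=\|\dot\theta\|^2+\tau^{-1}\|\dot v\|^2$. Test the equations for $\dot u$
and $\dot\theta$ against $\dot u$ and $\dot\theta$; this is justified by
mollification in $y$, as $\dot\theta$ is bounded. Using
$|\sigma|+|q|+|u_y|\ls\tau^{-1/2}$ and
$\frac d{d\tau}(\tau^{-1}\|\dot v\|^2)\le\|\dot u_y\|^2$, we obtain
\[
\frac d{d\tau}\|\dot u\|^2+c\|\dot u_y\|^2\ls Z,\qquad
\frac{dZ}{d\tau}\ls\tau^{-1/2}\bigl(\|\dot u_y\|^2+Z+\dot\nu^2\bigr).
\]
For a large constant $C_1$, the function $Y=Z+C_1\tau^{-1/2}\|\dot u\|^2$ therefore
satisfies $dY/d\tau\ls\tau^{-1/2}(Y+\dot\nu^2)$. Moreover $Y(0+)=0$, because
$\tau^{-1}\|\dot v\|^2\le\int_0^\tau\|\dot u_y\|^2$ and
$\|\dot u\|^2\ls\int_0^\tau Z$. Gronwall's inequality gives $Y\ls\dot\nu^2$.
\end{proof}

\begin{remark}\label{smooth}
The solution with data \eqref{data} is smooth for $y\ne0$. To see this, extend it
by $W_\pm$ to $\tau<0$. It then solves \eqref{NS1} in each half-plane $\pm y>0$,
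and $v$ is H\"older continuous there. Interior $L^r$ estimates for the equation
of $u$ give $u_y\in L^r_{\rm loc}$ for all $r<\infty$. Interior Schauder estimates
then show that $\theta_y$, and next $u_y$, are H\"older continuous. If $u$ and
$\theta$ have $n$ H\"older continuous derivatives in $y$, then so does $v$, by
\eqref{v}, and the Schauder estimates give $u$ and $\theta$ one more. Time
derivatives are obtained from the equations.
\end{remark}

\end{document}
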